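\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\def\Alg{\mathbb{A}}
\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\calo{\mathcal{O}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\Sp{\mathrm{Sp}}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pow}{pow}
\DeclareMathOperator{\Spec}{Spec}
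\DeclareMathOperator{\Sym}{Sym}
\newcommand{\mug}{{\boldsymbol\mu}}
\newcommand{\ovl}{\overline}
\newcommand{\wtl}{\widetilde}

\title{Height gaps for torsion fields in families of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Weil height, Bogomolov property, torsion fields, gonality}
\subjclass[2020]{11G50, 11G10, 14G40}

\begin{document}

\begin{abstract}
We bound the Weil height from below in the torsion fields of abelian varieties moving in a pencil, with no assumption on Frobenius elements. For typical members of the pencil, the bound grows linearly with the height of the parameter. It is independent of $N$ on a natural order in the $N$-torsion field, and it loses $O(\log N)$ on the whole field. The main tool converts the gonality of a cover of the line into a height bound on its fibres, with constants that do not depend on the cover.
\end{abstract}

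\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $h$ be the absolute logarithmic Weil height. In the terminology of Bombieri and Zannier \cite{BZ}, a set of algebraic numbers has the \emph{Bogomolov property}, or property (B), if the non-zero values of $h$ on it stay away from $0$. Abelian extensions of number fields have (B), by Amoroso--Dvornicich \cite{AD} and Amoroso--Zannier \cite{AZ}. A conjecture attributed to David (see \cite{Ter}) predicts the same for $K(A_{\rm tors})$, where $A$ is any abelian variety over a number field $K$.

Habegger \cite{Hab} proved this for elliptic curves over $\QQ$. Amoroso and Terracini \cite{AT} and Piras \cite{Pir} treated eigenforms with a vanishing Hecke eigenvalue, and Conti, Piras and Terracini \cite{CPT} treated certain eigenforms with a supercuspidal component. Each of these proofs needs a place at which a power of Frobenius is central, so that one congruence holds at a positive proportion of the primes above it. A general abelian variety of higher dimension is not expected to have such a place.

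Two other tools use only ramification. Silverman's discriminant inequality \cite{Sil84} applies to every field, but it loses a factor equal to the degree. Jha and Thangadurai \cite{JT}, building on a theorem of OpenAI, prove (B) for fields of bounded root discriminant; they also report independent work of Chen. Torsion fields do not belong to this class.

Over complex function fields the analogue of (B) is a lower bound for the gonality that is linear in the degree. Such bounds follow from a spectral gap, by work of Abramovich \cite{Abr} and Ellenberg--Hall--Kowalski \cite{EHK}, and Ellenberg \cite{Ell} suggested that expansion should have a similar effect over number fields. In this paper we transfer the geometric bound to the fibres of a family, without losing the degree.

Let $\Sigma\subset\PP^1_K$ be a finite closed set containing $\infty$ and at least one other point. Let $A$ be an abelian scheme of relative dimension $g$ over $U=\PP^1_K\setminus\Sigma$, and let $x$ be the coordinate on $U$. We write $Y_N$ for the smooth projective curve with function field $K(x)(A[N])$, $K_N$ for its field of constants, and $D_N$ for its degree over $\PP^1_{K_N}$. We assume \emph{linear gonality}:
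\begin{description}
\item[\rm(LG)] there is $\gamma>0$ such that $\gon(Y_N)\ge\gamma D_N$ for every $N$.
\end{description}
This holds for all non-isotrivial pencils of elliptic curves, and whenever the monodromy has finite index in $\Sp_{2g}(\ZZ)$.

Let $F/K$ be a finite extension and $t\in U(F)$. In \eqref{eq:sigma} and \eqref{eq:varpi} we attach to $t$ two numbers $\sigma(t)$ and $\varpi_F(t)$. Up to a bounded term, $\sigma(t)$ is $2h(t)$ minus the archimedean proximity of $t$ to $\Sigma$. The number $\varpi_F(t)$ measures the primes at which $t$ meets $\Sigma$ non-transversally. If $F=\QQ$ and $\Sigma\subset\PP^1(\QQ)$, then $\sigma(t)\ge h(t)-O(1)$ for all $t$, and $\varpi_\QQ(t)$ is negligible for almost all $t$. We write $R_{N,t}$ for the ring of the fibre above $t$ of the normalization of $\PP^1_{\calo_F}$ in $F(x)(A[N])$. Under the \emph{full image} condition
\begin{description}
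\item[\rm(FI)] $[F(A_t[N]):FK_N]=D_N$,
\end{description}
it is an order in $F(A_t[N])$. It is maximal away from $N$, the primes counted by $\varpi_F(t)$, and a fixed finite set of primes.

\begin{maintheorem}[{cf. Theorem \ref{thm:torsion}}]\label{A}
Assume {\rm(LG)}. There are $\kappa,C>0$, depending only on the family, such that the following holds for every finite extension $F/K$, every $t\in U(F)$, every $N\ge1$ and every $\alpha\in F(A_t[N])\setminus FK_N$.
\begin{enumerate}
\item We have $h(\alpha)\ge\kappa\,\sigma(t)-\varpi_F(t)-C\log 2N$.
\item If {\rm(FI)} holds and $\alpha\in R_{N,t}\otimes\ZZ_\ell$ for each prime $\ell\mid N$, then
\[h(\alpha)\ge\kappa\,\sigma(t)-\varpi_F(t)-C.\]
\end{enumerate}
\end{maintheorem}

For typical $t$, part (1) gives $h(\alpha)\gg h(t)$ for all levels up to a fixed power of $e^{h(t)}$. It also gives property (B) for many infinite composita of torsion fields. Part (2) is uniform in the level, and it yields (B) for rings whose fraction fields are adelic torsion fields, in every dimension $g$. See Corollaries \ref{cor:almostall}--\ref{cor:compositum} and Section \ref{sec:examples}.

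For the field of a single torsion point of an elliptic curve, the relevant order is almost maximal, and no condition on $\alpha$ is needed. We write $\pow(m)$ for the product of the prime powers $p^e$ exactly dividing $m$ with $e\ge2$.

\begin{maintheorem}[{cf. Theorem \ref{thm:point}}]\label{B}
Let $a,b,c$ be coprime positive integers with $a+b=c$, and let $E$ be the Legendre curve with parameter $a/c$. Let $P\in E(\ovl\QQ)$ have order $N$ prime to $6abc$. Then every $\alpha\in\QQ(P)\setminus\QQ$ satisfies
\[h(\alpha)\ge 10^{-8}\log c-\log\pow(abc)-2\sum_{\ell\mid N}\frac{\log\ell}{\ell-1}-5.\]
\end{maintheorem}

The sum is $O(\log\log 3N)$, and it is bounded when $N$ has boundedly many prime factors. The main term has the right order of magnitude, since the abscissa of $P$ has height $O(\log c)$ by \cite{Sil90}.

Both results come from one inequality. It says that a number of small height in the fibre of a cover agrees, on most of the fibre, with a function of small degree.

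\begin{maintheorem}[{cf. Theorem \ref{thm:ext}}]\label{C}
Let $Y\to\PP^1_K$ be a geometrically connected cover of degree $D$, \'etale over $U$. Let $t\in U(K)$, and let $\alpha$ be a function on the fibre $S$ above $t$, defined over $K$. Let $0\le\theta\le1/2$, and suppose that
\[\deg f+\#\{y\in S: f(y)\ne\alpha(y)\}\ge\theta D\]
for every morphism $f\colon Y_{\ovl K}\to\PP^1_{\ovl K}$. Then
\[\theta^3\sigma(t)\le 5h_R(\alpha)+3\log2,\]
where $h_R$ is the height attached to the order $R$ of the fibre.
\end{maintheorem}

The point is that neither the degree of $Y$ nor the size of its equations appears. The geometric model for Theorem \ref{C} is the theorem of Serrano \cite{Serrano} on extending a pencil from a curve to a surface. The rank two bundle in our proof is borrowed from the method of Reider and Lazarsfeld \cite{Rei,Laz97}, whose Arakelov counterparts are due to Miyaoka, Moriwaki \cite{Mor} and Soul\'e \cite{Sou}. We use an interpolation determinant instead, in the manner of the slope method \cite{Bos}. As in Bombieri's work on specializations \cite{Bom}, the constants attached to $Y$ disappear when the order of vanishing tends to infinity.

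These results fall short of David's conjecture. For a fixed abelian variety, part (1) of Theorem \ref{A} is empty for large $N$, and part (2) restricts $\alpha$ at the primes dividing $N$. A similar passage from a field to a subring occurs in the work of Man, Technau, Widmer and Yatsyna \cite{MTWY} on the Northcott property. We also need $\sigma(t)$ to be large, and we prove nothing about eigenforms of weight greater than $2$.

\subsection*{Overview of the structure.}
Section \ref{sec:prelim} defines the height attached to an order and recalls the gonality bounds. Theorem \ref{C} is proved in Section \ref{sec:ext}. In Section \ref{sec:cond} we bound the conductor of a fibre of a torsion cover, and in Section \ref{sec:B} we deduce Theorem \ref{A} and its consequences for property (B). Section \ref{sec:point} proves Theorem \ref{B}. Examples are given in Section \ref{sec:examples}.

\subsection*{Notation.}
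Absolute values on a number field $K$ extend the usual ones on $\QQ$. For a place $v$ we put $n_v=[K_v:\QQ_v]/[K:\QQ]$. If $v$ is finite, $\calo_v$ is the valuation ring of $K_v$, $\ord_v$ is its normalized valuation, and $\mathrm Nv$ is the size of its residue field. For a ring $R$ and a prime $p$ we put $R_p=R\otimes\ZZ_p$. The gonality $\gon(Y)$ is taken over an algebraic closure of the field of constants of $Y$. As in \cite{CPT}, a field has property (SB) if all its finite extensions have (B).

\section{Preliminaries}\label{sec:prelim}

Let $\Alg$ be a finite product of number fields, $\calo$ its maximal order, and $R\subseteq\calo$ an order.

\begin{definition}\label{def:hR}
For $\alpha\in\Alg$ we set
\[h_R(\alpha)=\frac1{[\Alg:\QQ]}\Big(\sum_{\tau\colon\Alg\to\CC}\log^+|\tau\alpha|+\sum_p\min_b\log[R_p:bR_p]\Big),\]
where $b$ runs over the non-zero-divisors of $R_p$ such that $b\alpha\in R_p$.
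\end{definition}

The index $[R_p:bR_p]$ is the inverse of the $p$-adic absolute value of the norm of $b$. Hence $h_\calo(\alpha)$ is the mean of the Weil heights of the components of $\alpha$, weighted by the degrees of the factors of $\Alg$. Let $\mathfrak f$ be the conductor of $R$, that is, the largest ideal of $\calo$ contained in $R$. We put
\[\delta_p(R)=\frac{\log[\calo_p:\mathfrak f_p]}{[\Alg:\QQ]}.\]

\begin{lemma}\label{lem:compare}
We have $h_R(\alpha)\le h_\calo(\alpha)+\sum_p\delta_p(R)$, where the sum is over the primes $p$ such that $\alpha\notin R_p$.
\end{lemma}

\begin{proof}
If $\alpha\in R_p$, take $b=1$. Otherwise, multiply an optimal $b$ for $\calo_p$ by a generator of the principal ideal $\mathfrak f_p$.
\end{proof}

We shall use the following three results.

\begin{theorem}[{\cite{AZ}}]\label{thm:AZ}
Every abelian extension of a number field has property {\rm(B)}.
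\end{theorem}

\begin{theorem}[{\cite{Abr}}]\label{thm:Abr}
The modular curve of a congruence subgroup of index $d$ in $\mathrm{PSL}_2(\ZZ)$ has gonality at least $7d/800$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 8]{EHK}}]\label{thm:EHK}
Let $(U_i)$ be a family of connected finite \'etale covers of a smooth complex curve $U$. Suppose that their Cayley--Schreier graphs, for a fixed finite generating set of $\pi_1(U)$, form an expander family. Then $\gon(U_i)/\deg(U_i/U)$ is bounded below by a positive constant.
\end{theorem}

A curve has gonality at least that of any curve it dominates. For a non-isotrivial pencil of elliptic curves, $Y_N$ dominates $X(N)$ and $D_N\le|\SL_2(\ZZ/N\ZZ)|$, so (LG) holds with $\gamma=7/1600$. If $g\ge2$ and the monodromy group has finite index in $\Sp_{2g}(\ZZ)$, then it has Kazhdan's property (T). Its finite quotients are then expanders, and (LG) follows from Theorem \ref{thm:EHK}.

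\section{An extension theorem for fibres of covers}\label{sec:ext}

Let $Y$ be a smooth, projective, geometrically connected curve of genus $g_Y$ over a number field $K$. Let $\pi\colon Y\to\PP^1_K$ be a finite morphism of degree $D$, \'etale over $U$, and fix $t\in U(K)$. We denote by $S\subset Y(\ovl K)$ the fibre above $t$ and by $\Alg$ its \'etale $K$-algebra. We view the elements of $\Alg$ as functions on $S$.

Let $\mathcal Y$ be the normalization of $\PP^1_{\calo_K}$ in $K(Y)$. A normal surface is Cohen--Macaulay, so $\mathcal Y$ is finite and flat over $\PP^1_{\calo_K}$. Its pullback along the section defined by $t$ is therefore $\Spec R$ for an order $R$ of $\Alg$, which we call the \emph{order of the fibre}. We set
\begin{equation}\label{eq:sigma}
\sigma(t)=\sum_vn_v\log r_v,\qquad
r_v=\begin{cases}\max\{1,|t|_v\}^2&\text{if }v\nmid\infty,\\[2pt]
\min_{s\in\Sigma(\ovl K_v),\,s\ne\infty}|t-s|_v&\text{if }v\mid\infty.\end{cases}
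\end{equation}
This number does not change when $K$ is enlarged.

\begin{definition}
For $\alpha\in\Alg$, let $\theta(\alpha)$ be the largest $\theta\le1/2$ such that
\[\deg f+\#\{y\in S:f(y)\ne\alpha(y)\}\ge\theta D\]
for all morphisms $f\colon Y_{\ovl K}\to\PP^1_{\ovl K}$, the constant ones having degree $0$.
\end{definition}

If $\alpha$ takes no value more than $D/2$ times, then clearly
\begin{equation}\label{eq:theta}
\theta(\alpha)\ge\min\{1/2,\ \gon(Y)/D\}.
\end{equation}

\begin{theorem}\label{thm:ext}
For every $\alpha\in\Alg$ we have $\theta(\alpha)^3\sigma(t)\le5h_R(\alpha)+3\log2$.
\end{theorem}

The proof occupies the rest of the section. We may assume that $\theta=\theta(\alpha)$ and $\sigma(t)$ are positive. Let $k/K$ be a finite extension over which all points of $S$ are rational. Let $M$ be a large integer, and put
\[n=\lceil(1-\theta)M\rceil+2g_Y.\]
Implied constants may depend on all the data except $M$.

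\subsection{Interpolation}
Let $V$ be the $k$-space of polynomials in a variable $X$, of degree at most $M$, with coefficients in $H^0(Y_k,\pi^*\calo(n\infty))$. The function $u=x-t$ is a local parameter at every $y\in S$, so each $f\in V$ has an expansion
\[f=\sum_{i\ge0}\sum_{j=0}^Mf_{y,i,j}\,u^i\xi^j,\qquad \xi=X-\alpha(y).\]

\begin{lemma}\label{lem:interp}
\leavevmode
\begin{itemize}
\item[a)] The linear forms $f\mapsto f_{y,i,j}$ with $y\in S$ and $i+j<M$ are linearly independent on $V$.
\item[b)] If $f_{y,i,j}=0$ for all $y\in S$ and all $i+j\le n+M$, then $f=0$.
\end{itemize}
\end{lemma}

\begin{proof}
We work over $\ovl K$. Let $\mathcal E\subset\calo_Y\oplus\calo_YX$ be the sheaf of linear polynomials that vanish at all the points $(y,\alpha(y))$, $y\in S$. It has rank $2$ and degree $-D$.

A line subbundle of $\calo_Y\oplus\calo_YX$ defines a morphism $\phi\colon Y\to\PP^1$, by taking the root of a generator, and it has degree $-\deg\phi$. Its intersection with $\mathcal E$ has degree
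\[-\deg\phi-\#\{y\in S:\phi(y)\ne\alpha(y)\}\le-\theta D.\]
Since $\theta\le1/2$, the largest Harder--Narasimhan slope of $\mathcal E$ is at most $-\theta D$. The smallest one is therefore at least $-(1-\theta)D$.

In characteristic zero, tensor products of semistable bundles on a curve are semistable \cite[Corollary 6.4.14]{Laz04}. Hence all slopes of $\Sym^M\mathcal E\otimes\pi^*\calo(n\infty)$ are at least $nD-(1-\theta)MD>2g_Y-2$. By Serre duality, its $H^1$ vanishes.

Near $y\in S$, the sheaf $\mathcal E$ has basis $u,\xi$, so $\Sym^M\mathcal E$ has basis $u^{M-j}\xi^j$ for $0\le j\le M$. It is thus the sheaf of polynomials of degree at most $M$ whose coefficients with $i+j<M$ vanish at each $y\in S$. The vanishing of $H^1$ says that these coefficients can be prescribed arbitrarily, which is a).

For b), suppose that $f\ne0$ has degree $d\le M$ in $X$. Its leading coefficient is the coefficient of $\xi^d$, so it vanishes to order greater than $n+M-d\ge n$ at each of the $D$ points of $S$. This is impossible for a non-zero section of a line bundle of degree $nD$.
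\end{proof}

\subsection{The determinant}
We order the pairs $(i,j)$ first by increasing $i+j$, and then by increasing $i$. Let $V^{(i,j)}$ be the space of $f\in V$ such that $f_{y,i',j'}=0$ for all $y\in S$ and all pairs $(i',j')$ preceding $(i,j)$. These spaces form a decreasing filtration of $V$.

Among the restrictions to $V^{(i,j)}$ of the forms $f_{y,i,j}$, $y\in S$, choose a maximal independent family, indexed by $S_{i,j}\subseteq S$. Put
\[\Lambda=\{(y,i,j):y\in S_{i,j}\}.\]
By Lemma \ref{lem:interp}, the forms indexed by $\Lambda$ are a basis of the dual of $V$, and
\begin{equation}\label{eq:Lambda}
\{(y,i,j):i+j<M\}\subseteq\Lambda\subseteq\{(y,i,j):i+j\le n+M\}.
\end{equation}

Write $\pi_*\calo_Y\simeq\bigoplus_{l=1}^D\calo(-d_l)$. This gives functions $e_1,\dots,e_D\in K(Y)$, independent of $M$, such that
\[\mathcal B=\{e_l\,x^{i'}X^{j'}:1\le l\le D,\ 0\le i'\le n-d_l,\ 0\le j'\le M\}\]
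is a basis of $V$. In particular,
\begin{equation}\label{eq:size}
|\Lambda|=DnM+O(M).
\end{equation}
After multiplying $e_l$ by a positive integer, we may assume that $e_l$ is integral over $\calo_K[x]$ and that $e_lx^{-d_l}$ is integral over $\calo_K[1/x]$. We define
\[\mathcal D=\det\big(f_{y,i,j}\big)_{(y,i,j)\in\Lambda,\ f\in\mathcal B}\in k^\times.\]

For each prime $p$, fix an element $b$ attaining the minimum in Definition \ref{def:hR}. For $y\in S$ and a place $w$ of $k$, put $\lambda_w(y)=-\log|b(y)|_w$ if $w\mid p$, and $\lambda_w(y)=\log^+|\alpha(y)|_w$ if $w\mid\infty$. These numbers are non-negative, and
\begin{equation}\label{eq:lambda}
\sum_wn_w\sum_{y\in S}\lambda_w(y)=D\,h_R(\alpha).
\end{equation}
We shall compare $\log|\mathcal D|_w$ with
\[T_w=\sum_{(y,i,j)\in\Lambda}\Big(\big(\tfrac n2-i\big)\log r_w+(M-j)\lambda_w(y)\Big).\]

\subsection{Local estimates}
At a finite place, the Taylor coefficients of an integral function may have large denominators, because points of $S$ can have the same reduction. The proof of the next lemma shows that these denominators do not affect the first coefficient that is not zero on the whole fibre.

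\begin{lemma}\label{lem:finite}
If $w$ is finite, then $\log|\mathcal D|_w\le T_w$.
\end{lemma}

\begin{proof}
Let $L$ be the $\calo_w$-span of $\mathcal B$. We claim that
\begin{equation}\label{eq:claim}
|f_{y,i,j}|_w\le r_w^{n/2-i}\,|b(y)|_w^{j-M}
\qquad\text{for }y\in S,\ f\in L\cap(V^{(i,j)}\otimes_kk_w).
\end{equation}
Grant this, and choose an $\calo_w$-basis of $L$ adapted to the filtration. This multiplies $\mathcal D$ by a unit. The matrix becomes block triangular, with square diagonal blocks of sizes $|S_{i,j}|$ whose entries satisfy \eqref{eq:claim}. The lemma follows.

We now prove the claim. If $|t|_w\le1$, put $z=x-t$ and $\varepsilon=1$. Otherwise, put $z=1/x-1/t$ and $\varepsilon=x^{-n}$. In both cases $z$ is a coordinate on an affine chart of $\PP^1_{\calo_w}$ and cuts out the section $t$. Moreover $|\varepsilon(t)|_w=r_w^{-n/2}$, and $u=\rho z+O(z^2)$ with $|\rho|_w=r_w$.

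Let $B$ be the ring of the pullback of $\mathcal Y$ to $\Spec\calo_w[[z]]$. It is finite and free over $\calo_w[[z]]$, and $\varepsilon f\in B[X]$ by our choice of the $e_l$. Since $\pi$ is \'etale above $t$, each element of $B$ has an expansion in $k_w[[z]]$ at each $y\in S$. Taking constant terms embeds $B/zB=R\otimes_{\calo_K}\calo_w$ in $\calo_w^S$. By induction on $m$, we deduce:
\begin{equation}\label{eq:divide}
\text{an element of $B$ of order at least $m$ at every $y\in S$ lies in $z^mB$.}
\end{equation}

Lift $b$ and $b\alpha$ to elements $\wtl b$ and $\wtl a$ of $B$. As $\deg_Xf\le M$, we can write
\[\wtl b^{\,M}\varepsilon f=\sum_{l=0}^MG_l\,(\wtl bX-\wtl a)^l,\qquad G_l\in B.\]
At $y\in S$, the expansion of $\wtl bX-\wtl a$ in $z$ and $\xi$ has no constant term, and its linear part is $b(y)\xi+c_yz$ for some $c_y\in k_w$. Since $b(y)\ne0$, the functions $z$ and $\wtl bX-\wtl a$ are formal coordinates at $(y,\alpha(y))$.

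Put $m=i+j$. By assumption, $f$ vanishes to order at least $m$ at all the points $(y,\alpha(y))$. Hence, for $l\le m$, the element $G_l$ has order at least $m-l$ at every $y$. By \eqref{eq:divide}, $G_l=z^{m-l}H_l$ with $H_l\in B$. Comparing the homogeneous parts of degree $m$ at $y$, we find
\[b(y)^M\varepsilon(t)\sum_{i'+j'=m}f_{y,i',j'}(\rho z)^{i'}\xi^{j'}
=\sum_{l\le\min\{m,M\}}H_l(y)\,z^{m-l}\big(b(y)\xi+c_yz\big)^l.\]
The left-hand side has degree at most $j$ in $\xi$, because $f_{y,i',j'}=0$ for $i'<i$. Therefore $H_l(y)=0$ for $l>j$, and the coefficient of $z^i\xi^j$ gives
\[b(y)^M\varepsilon(t)\rho^if_{y,i,j}=H_j(y)\,b(y)^j.\]
Since $|H_j(y)|_w\le1$, this proves \eqref{eq:claim}.
\end{proof}

\begin{lemma}\label{lem:infinite}
If $w$ is archimedean, then
\[\log|\mathcal D|_w\le T_w+\tfrac12M|\Lambda|\log2+O(M^2\log M).\]
\end{lemma}

\begin{proof}
Replacing $x^{i'}$ with $u^{i'}$ in $\mathcal B$ is a unipotent change of basis, so it does not alter $\mathcal D$. The disc $|u|_w<r_w$ avoids $\Sigma$, so the cover splits over it. Each branch of each $e_l$ is holomorphic on this disc, and is bounded there by a constant $C_w$, because $e_l$ is integral over $K[x]$.

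By Cauchy's inequality, $f=e_lu^{i'}X^{j'}$ satisfies
\[|f_{y,i,j}|_w\le\big(C_w\,r_w^{i'}\,2^{j'}\big)\cdot\big(r_w^{-i}e^{(M-j)\lambda_w(y)}\big).\]
The first factor depends only on the column, and the second only on the row. Summing over the columns, we have $\sum i'=\frac12n|\Lambda|+O(M^2)$ and $\sum j'=\frac12M|\Lambda|$. We conclude by expanding the determinant, since $\log|\Lambda|!=O(M^2\log M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
The product formula and the two lemmas give
\begin{equation}\label{eq:product}
\sigma(t)\sum_\Lambda\big(i-\tfrac n2\big)\le
\sum_wn_w\sum_\Lambda(M-j)\lambda_w(y)+\tfrac12M|\Lambda|\log2+O(M^2\log M).
\end{equation}

On the left, write $\sum_\Lambda(i-\frac n2)=\frac12n|\Lambda|+\sum_\Lambda(i-n)$. By \eqref{eq:size}, the terms with $i<n$ contribute to the last sum at least
\[-D(M+1)\frac{n(n+1)}2=-\tfrac12n|\Lambda|+O(M^2).\]
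The other terms are non-negative. By the first inclusion in \eqref{eq:Lambda}, they contribute at least
\[D\sum_{i=n}^{M-1}(i-n)(M-i)=\tfrac16D\theta^3M^3+O(M^2).\]
So the left-hand side of \eqref{eq:product} is at least $\frac16D\theta^3\sigma(t)M^3+O(M^2)$.

On the right, the second inclusion in \eqref{eq:Lambda} shows that, for a fixed $y$, the sum of $M-j$ over $(y,i,j)\in\Lambda$ is at most
\[\sum_{j=0}^M(M-j)(n+M-j+1)\le\tfrac56M^3+O(M^2).\]
By \eqref{eq:lambda} and \eqref{eq:size}, the right-hand side of \eqref{eq:product} is thus at most
\[\big(\tfrac56h_R(\alpha)+\tfrac12\log2\big)DM^3+O(M^2\log M).\]
We divide by $DM^3/6$ and let $M$ tend to infinity.
\end{proof}

\section{Torsion fields: the conductor of a fibre}\label{sec:cond}

We return to the abelian scheme $A\to U$. Let $\Phi\in\calo_K[X_0,X_1]$ be a separable binary form with zero set $\Sigma$, where $x=X_1/X_0$. Fix an integer $\Delta\ge1$ such that, over $\calo_K[1/\Delta]$, the zero scheme of $\Phi$ in $\PP^1$ is \'etale and $A$ extends to an abelian scheme on its complement.

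Let $F/K$ be a finite extension and $t\in U(F)$. For a finite place $v$ of $F$, let
\[m_v(t)=\ord_v\Phi(1,t)-\deg\Phi\cdot\min\{0,\ord_vt\}\ge0\]
be the intersection number at $v$ of the section $t$ with the divisor of $\Phi$. We set
\begin{equation}\label{eq:varpi}
\varpi_F(t)=\frac1{[F:\QQ]}\sum_{m_v(t)\ge2}m_v(t)\log\mathrm Nv.
\end{equation}

Consider any field between $F(x)$ and $F(x)(A[N])$. Let $R$ be the order of the fibre above $t$ of the normalization of $\PP^1_{\calo_F}$ in this field, and let $\calo$ be the maximal order containing $R$. Let $\iota_v$ be the order of an inertia group of $F(x)(A[N])/F(x)$ at the Gauss valuation attached to $v$.

\begin{proposition}\label{prop:cond}
For each finite place $v$ of $F$ there is $c_v\in\calo_v$ that annihilates $(\calo/R)\otimes_{\calo_F}\calo_v$ and satisfies:
\begin{itemize}
\item[a)] $\ord_vc_v\le m_v(t)+1+\ord_v\iota_v$;
\item[b)] $\ord_vc_v\le m_v(t)$, if $v\nmid N\Delta$;
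\item[c)] $\ord_vc_v=0$, if $v\nmid N\Delta$ and $m_v(t)\le1$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $T$ be the local ring of $\PP^1_{\calo_F}$ at the reduction of $t$ modulo $v$, and let $B$ be its integral closure in the given field. Let $\varphi\in T$ be a local equation for the divisor of $\Phi$, so that $\ord_v\varphi(t)=m_v(t)$. Let $\pi_v\in\calo_F$ be a uniformizer at $v$.

We first bound the different of $B/T$ at a prime of $T$ of height one, with uniformizer $\pi$. By transitivity, it suffices to do so for the Galois extension $F(x)(A[N])$, and we may pass to an inertia field. If the inertia group has order $\iota$, then $(\iota\pi)^{-1}$ has trace $\pi^{-1}$ down to that field. So $(\iota\pi)^{-1}$ is not in the inverse different, and the different divides $\iota\pi$.

At a horizontal prime $\iota$ is a unit, and there is no ramification unless the prime divides $\varphi$. The vertical prime is unramified if $v\nmid N\Delta$. Put $c=\varphi$ in this case, and $c=\varphi\,\iota_v\pi_v$ otherwise. Then the trace dual $B^\vee$ satisfies $cB^\vee\subseteq B$ at every prime of height one. This inclusion holds globally, as $B$ is normal.

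Let $\Gamma$ be the matrix of the trace form in a $T$-basis of $B$. We have shown that $c\,\Gamma^{-1}$ has entries in $T$. Specializing at $t$, we get $c(t)R^\vee\subseteq R$ locally at $v$. Since $\calo\subseteq R^\vee$, the element $c_v=c(t)$ satisfies a) and b).

It remains to prove c) when $m_v(t)=1$. In this case the cover is \'etale outside the regular divisor $\varphi=0$, and it is tame along that divisor, whose generic point has characteristic zero. By Abhyankar's lemma \cite[XIII, 5.3]{SGA1}, over the strict henselization $T'$ of $T$ the ring $B$ becomes a product of rings $T'[Z]/(Z^e-\varphi)$. Their specializations at $t$ are defined by Eisenstein polynomials. Hence $R$ is maximal at $v$, and we can take $c_v=1$.
\end{proof}

\begin{corollary}\label{cor:cond}
We have
\begin{align*}
\sum_p\delta_p(R)&\le\varpi_F(t)+2\log(N\Delta)+4g^2\log N,\\
\sum_{p\nmid N}\delta_p(R)&\le\varpi_F(t)+2\log\Delta+\log|\GL_{2g}(\ZZ/12\ZZ)|.
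\end{align*}
\end{corollary}

\begin{proof}
We have $\delta_p(R)\le[F:\QQ]^{-1}\sum_{v\mid p}\ord_v(c_v)\log\mathrm Nv$. The first inequality follows from Proposition \ref{prop:cond}, since every $\iota_v$ divides $|\GL_{2g}(\ZZ/N\ZZ)|\le N^{4g^2}$.

For the second, let $v\nmid N$, and choose $m\in\{3,4\}$ prime to $v$. By the criteria of Raynaud and Grothendieck \cite[IX, 4.7 and 3.5]{SGA7}, over $F(x)(A[m])$ the variety $A$ is semistable above the Gauss valuation, and inertia acts unipotently on its Tate modules at the primes not below $v$. It thus acts on $A[N]$ through a group of order prime to $v$. Therefore
\begin{equation}\label{eq:iota}
\ord_v\iota_v\le\ord_v|\GL_{2g}(\ZZ/m\ZZ)|,
\end{equation}
and we conclude by Proposition \ref{prop:cond}.
\end{proof}

\section{Torsion fields: lower bounds and property (B)}\label{sec:B}

Throughout this section we assume (LG), with $\gamma\le1/2$, and we put $\kappa=\gamma^3/5$.

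\begin{theorem}\label{thm:torsion}
There is $C>0$, depending only on $g$ and $\Delta$, with the following property. Let $F/K$ be finite, $t\in U(F)$, $N\ge1$ and $\alpha\in F(A_t[N])\setminus FK_N$. Then
\[h(\alpha)\ge\kappa\,\sigma(t)-\varpi_F(t)-C\log2N.\]
If {\rm(FI)} holds and $\alpha\in R_{N,t}\otimes\ZZ_\ell$ for each prime $\ell\mid N$, then
\[h(\alpha)\ge\kappa\,\sigma(t)-\varpi_F(t)-C.\]
\end{theorem}

\begin{proof}
We may assume that $\sigma(t)>0$. The curve with function field $F(x)(A[N])$ is a geometrically connected cover of $\PP^1_{FK_N}$ of degree $D_N$. The order of its fibre above $t$ is $R=R_{N,t}$, and the algebra $\Alg$ of the fibre is a product of fields, each isomorphic to $F(A_t[N])$ over $FK_N$.

Let $\wtl\alpha\in\Alg$ correspond to $\alpha$ in every factor, so that $h_\calo(\wtl\alpha)=h(\alpha)$. It takes each of its values exactly $D_N/[FK_N(\alpha):FK_N]\le D_N/2$ times. By \eqref{eq:theta} we have $\theta(\wtl\alpha)\ge\gamma$, and Theorem \ref{thm:ext} gives
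\[h_R(\wtl\alpha)\ge\kappa\,\sigma(t)-\tfrac35\log2.\]
The first bound follows from Lemma \ref{lem:compare} and the first inequality of Corollary \ref{cor:cond}. Under the additional assumptions we can take $\wtl\alpha=\alpha$, and the primes dividing $N$ do not occur in Lemma \ref{lem:compare}. We then use the second inequality of Corollary \ref{cor:cond}.
\end{proof}

\begin{corollary}\label{cor:almostall}
Suppose that $K=\QQ$ and $\Sigma\subset\PP^1(\QQ)$. There is $\eta>0$ such that, for all $t\in\QQ$ outside a set of density zero for the ordering by height,
\[h(\alpha)\ge\eta\,h(t)\qquad\text{for all }N\le e^{\eta h(t)}\text{ and all }\alpha\in\QQ(A_t[N])\setminus K_N.\]
\end{corollary}

\begin{proof}
Write $t=a/b$ in lowest terms, with $b>0$. The distance from $t$ to $\Sigma\setminus\{\infty\}$ is $\gg1/b$, and it is $\gg|t|$ if $|t|$ is large. Hence $\sigma(t)\ge h(t)-O(1)$.

Next, $\varpi_\QQ(t)=\log\pow(\Phi(b,a))$. The form $\Phi$ is a product of linear forms, and only finitely many primes can divide two of their values at a coprime pair. The number of positive integers $m\le H$ with $\pow(m)>T$ is $O(HT^{-1/2})$. It follows that $\varpi_\QQ(t)\le\kappa h(t)/4$ outside a set of density zero. Theorem \ref{thm:torsion} gives the claim with $\eta=\min\{\kappa/4,\kappa/(4C)\}$.
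\end{proof}

\begin{corollary}\label{cor:ring}
Let $t\in U(K)$ satisfy $\kappa\,\sigma(t)>\varpi_K(t)+C$, and let $N_0\ge1$. Suppose that {\rm(FI)} holds and that $K_N/K$ is abelian, for all $N$ prime to $N_0$. Then
\[\bigcup_{(N,N_0)=1}R_{N,t}\]
is a ring with property {\rm(B)}. Its fraction field is generated over $K$ by the torsion points of $A_t$ of order prime to $N_0$.
\end{corollary}

\begin{proof}
The maps between normalizations give $R_{N,t}\subseteq R_{N',t}$ when $N\mid N'$. We apply Theorem \ref{thm:AZ} to the elements that lie in $K^{\rm ab}$, and Theorem \ref{thm:torsion} to the others.
\end{proof}

Since the constants in Theorem \ref{thm:torsion} do not depend on $F$, we can also treat composita. Consider a sequence $(t_i,N_i)_{i\ge1}$ with $t_i\in U(K)$. Let $\mathcal T_i$ be the set of finite places $v$ of $K$ that divide $\Delta$, or divide $N_j$ for some $j\ge1$, or satisfy $m_v(t_j)>0$ for some $j<i$. Put
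\[\varpi_i=\varpi_K(t_i)+\frac1{[K:\QQ]}\sum_{v\in\mathcal T_i,\ m_v(t_i)=1}\log\mathrm Nv.\]

\begin{corollary}\label{cor:compositum}
Suppose that every $K_{N_i}/K$ is abelian and that
\[\kappa\,\sigma(t_i)-\varpi_i-C\log2N_i\longrightarrow+\infty.\]
Then the compositum of the fields $K(A_{t_i}[N_i])$ has property {\rm(SB)}.
\end{corollary}

\begin{proof}
Let $K'/K$ be finite, and let $F_0$ be the compositum of $K'$ with all the $K_{N_j}$. Put $F_i=F_{i-1}(A_{t_i}[N_i])$ for $i\ge1$. We must show that $\bigcup_iF_i$ has (B).

Let $\alpha\in F_i\setminus F_{i-1}$. Choose a number field $F$ with $K\subseteq F\subseteq F_{i-1}$ and $\alpha\in F(A_{t_i}[N_i])$. Then $\alpha\notin FK_{N_i}$. The field $K_N$ is unramified outside $N\Delta$, because $K(x)(A[N])$ is unramified at the Gauss valuations prime to $N\Delta$. So $F/K$ is unramified outside $\mathcal T_i$ and the finitely many places ramified in $K'$. Hence $\varpi_F(t_i)\le\varpi_i+O(1)$, with a constant depending only on $K'$.

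By Theorem \ref{thm:torsion}, there is $i_0$ such that all elements of height at most $1$ lie in $F_{i_0}$. This field is abelian over a number field, and we conclude by Theorem \ref{thm:AZ}.
\end{proof}

\section{The field of a single torsion point}\label{sec:point}

We now take $K=\QQ$ and the Legendre family $Z_2^2=Z_1(Z_1-1)(Z_1-x)$. Here $\Phi=X_0X_1(X_1-X_0)$ and $\Delta=2$. For odd $N$, the geometric monodromy modulo $N$ is $\SL_2(\ZZ/N\ZZ)$, so $K_N=\QQ(\mug_N)$.

Let $a,b,c$ be coprime positive integers with $a+b=c$, put $t=a/c$, and let $E$ be the fibre at $t$. Then
\begin{equation}\label{eq:legendre}
\sigma(t)=\log(c\min\{a,b\})\ge\log c,\qquad\varpi_\QQ(t)=\log\pow(abc).
\end{equation}

We start with a local computation at the primes dividing the level.

\begin{lemma}\label{lem:local}
Let $\ell\nmid2abc$ be a prime dividing $N$. Let $\Alg$ be the $\QQ_\ell$-algebra of the points of exact order $N$ of $E$, and let $R'$ be the image in $\Alg$ of the ring of the finite flat $\ZZ_\ell$-group scheme $E[N]$. Then a generator of the conductor of $R'$ has mean valuation at most $2/(\ell-1)$ on these points, where $\ell$ has valuation $1$.
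\end{lemma}

\begin{proof}
Maximal orders and conductors commute with base change to $W=W(\ovl\FF_\ell)$. Over $W$ the prime-to-$\ell$ torsion is constant, so we may assume that $N=\ell^n$.

Suppose that the reduction is supersingular. In the formal group, the points of exact order $\ell^n$ are the zeros of $[\ell^n](Z)/[\ell^{n-1}](Z)$, a series with constant term $\ell$. So $R'$ is defined by an Eisenstein polynomial, and it is maximal.

Suppose that the reduction is ordinary. Then $E[\ell^n]$ is an extension of $\ZZ/\ell^n\ZZ$ by $\mug_{\ell^n}$. By Kummer theory \cite[\S\S8.7--8.9]{KM}, there is $q\in1+\ell W$ such that
\[E[\ell^n]=\coprod_{0\le i<\ell^n}\Spec W[Z]/(Z^{\ell^n}-q^i),\]
with the group law induced by that of $(\ZZ\times\mathbb G_m)/\langle(\ell^n,q)\rangle$. We treat each component separately.

If $\ell\mid i$, the points of exact order $\ell^n$ are those for which $Z^{\ell^{n-1}}q^{-i/\ell}$ is a root of the $\ell$-th cyclotomic polynomial. This is an Eisenstein equation in $Z-1$, so the corresponding factor of $R'$ is maximal.

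If $\ell\nmid i$, all points have exact order $\ell^n$. Write $q^i=q_0^{\ell^k}$ with $0\le k\le n$ and $q_0\in1+\ell W$, where either $k=n$ or $q_0\notin1+\ell^2W$. The ring of the component is
\[G[Z]/(Z^{\ell^{n-k}}-q_0s),\qquad G=W[s]/(s^{\ell^k}-1).\]
It becomes maximal when $G$ is replaced with its maximal order $\wtl G=\prod_{j=0}^kW[\zeta_{\ell^j}]$. Indeed, if $k<n$, the equation is Eisenstein in $Z-1$ over each factor of $\wtl G$. So it suffices to bound the conductor of $G$.

The quotient of $s^{\ell^k}-1$ by the $\ell^j$-th cyclotomic polynomial vanishes on all factors of $\wtl G$ except the $j$-th. There it has valuation $k$ if $j=0$, and $k-j+1/(\ell-1)$ if $j\ge1$. Since $G$ surjects onto each factor, these elements lie in the conductor. The mean valuation of a generator is therefore at most
\[\frac1{\ell^k}\Big(k+\sum_{j=1}^k(\ell-1)\ell^{j-1}\big(k-j+\tfrac1{\ell-1}\big)\Big)=\frac{2(\ell^k-1)}{(\ell-1)\ell^k}<\frac2{\ell-1}.\qedhere\]
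\end{proof}

The next lemma is standard.

\begin{lemma}\label{lem:image}
Suppose that some odd prime divides $abc$ exactly once. If $N$ is prime to $6abc$, then $\QQ(E[N])/\QQ$ has Galois group $\GL_2(\ZZ/N\ZZ)$.
\end{lemma}

\begin{proof}
Let $\ell\mid N$. The invariant $j(E)$ has valuation $-2$ at the given prime. By the theory of the Tate curve, the image of Galois modulo $\ell$ contains an element of order $\ell$.

The module $E[\ell]$ is irreducible. Otherwise, as $E[2]$ is rational, a curve isogenous to $E$ would have a rational cyclic isogeny of degree $4\ell$ with $\ell\ge5$, and Mazur and Kenku proved that there are none \cite{Maz,Ken}. An irreducible subgroup of $\GL_2(\FF_\ell)$ of order divisible by $\ell$ contains $\SL_2(\FF_\ell)$ \cite[Proposition 15]{Ser72}.

The commutator subgroup of the image modulo $N$ thus surjects onto each $\SL_2(\FF_\ell)$. For $\ell\ge5$, no proper subgroup of $\SL_2(\ZZ/\ell^n\ZZ)$ surjects onto $\SL_2(\FF_\ell)$ \cite[IV, \S3.4]{Ser68}, and the only simple quotient of $\SL_2(\ZZ/\ell^n\ZZ)$ is $\mathrm{PSL}_2(\FF_\ell)$. By Goursat's lemma, the image contains $\SL_2(\ZZ/N\ZZ)$. Its determinant is the cyclotomic character, which is surjective.
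\end{proof}

\begin{theorem}\label{thm:point}
Let $N$ be prime to $6abc$, and put $\beta=10^{-8}\log c-\log\pow(abc)-5$.
\begin{itemize}
\item[(i)] If $P\in E(\ovl\QQ)$ has order $N$ and $\alpha\in\QQ(P)\setminus\QQ$, then
\[h(\alpha)\ge\beta-2\sum_{\ell\mid N}\frac{\log\ell}{\ell-1}.\]
\item[(ii)] If $\alpha\in\QQ(E[N])\setminus\QQ(\mug_N)$ lies in $R_{N,t}\otimes\ZZ_\ell$ for each $\ell\mid N$, then $h(\alpha)\ge\beta$.
\end{itemize}
\end{theorem}

\begin{proof}
If no odd prime divides $abc$ exactly once, then $\pow(abc)\ge c/2$ and $\beta<0$. We may thus assume that Lemma \ref{lem:image} applies, and that $N\ge5$.

In case (i), let $Y$ be the cover parametrizing the points of exact order $N$ in the Legendre family. In case (ii), let $Y=Y_N$. These curves are geometrically connected over $\QQ$ and $\QQ(\mug_N)$ respectively. By Lemma \ref{lem:image}, the algebra of the fibre above $t$ is $\QQ(P)$ in the first case and $\QQ(E[N])$ in the second. Let $R$ be the order of the fibre, and $D$ the geometric degree of the cover.

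The curve $Y$ dominates $X_1(N)$, respectively $X(N)$, whose group has index $D/2$ in $\mathrm{PSL}_2(\ZZ)$. By Theorem \ref{thm:Abr} and \eqref{eq:theta}, we have $\theta(\alpha)\ge7/1600$. Since $(7/1600)^3/5>10^{-8}$, Theorem \ref{thm:ext} and \eqref{eq:legendre} give
\[h_R(\alpha)\ge10^{-8}\log c-\tfrac35\log2.\]

By \eqref{eq:iota} with $m=3$, we have $\ord_2\iota_2\le4$. So Proposition \ref{prop:cond} yields
\[\sum_{p\nmid N}\delta_p(R)\le\log\pow(abc)+6\log2.\]
As $(6+\frac35)\log2<5$, part (ii) follows from Lemma \ref{lem:compare}.

In case (i), the normal surface $\mathcal Y$ maps to the finite $N$-torsion scheme of the family, over the locus of good reduction. Hence, for $\ell\mid N$, the ring $R_\ell$ contains the ring $R'$ of Lemma \ref{lem:local}. This gives $\delta_\ell(R)\le2\log\ell/(\ell-1)$, and we conclude by Lemma \ref{lem:compare}.
\end{proof}

\section{Examples}\label{sec:examples}

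\subsection{Rings generated by torsion points}

\begin{ex}
Keep the notation of Section \ref{sec:point}. Let $\mathcal R$ be the ring generated by the coordinates of all torsion points of $E$ whose order is prime to $6abc$ and has at least two prime factors. Every point of order prime to $6abc$ is a difference of two such points. So the fraction field of $\mathcal R$ is the whole prime-to-$6abc$ torsion field.

In a residue characteristic $\ell\nmid2abc$, a torsion section whose order is not a power of $\ell$ does not meet the zero section. Its coordinates therefore lie in $R_{N,t}\otimes\ZZ_\ell$. By Theorem \ref{thm:point}(ii), every element of $\mathcal R$ outside $\QQ^{\rm ab}$ has height at least $\beta$. Property (B) is known here by \cite{Hab}; what is new is that the gap tends to infinity with $c$ when $abc$ is squarefree.
\end{ex}

\begin{ex}
Let $g\ge2$, let $s_1,\dots,s_{2g}$ be distinct integers, and let $A$ be the Jacobian of
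\[Z_2^2=(Z_1-x)(Z_1-s_1)\cdots(Z_1-s_{2g}).\]
The fundamental group of $U(\CC)$ is normal in the pure braid group on $2g+1$ strands, whose image has finite index in $\Sp_{2g}(\ZZ)$ \cite{ACa}. The monodromy of the pencil contains a non-trivial unipotent element. By Margulis' normal subgroup theorem it has finite index as well. So (LG) holds, and Corollary \ref{cor:almostall} applies.

By strong approximation, there is a multiple $N_0$ of $6$ such that, for $N$ prime to $N_0$, the geometric monodromy modulo $N$ is the perfect group $\Sp_{2g}(\ZZ/N\ZZ)$. For such $N$ we have $K_N=\QQ(\mug_N)$. By \cite[Theorem 1.1]{LSTX}, for $t\in\QQ$ outside a set of density zero, the adelic Galois image of $A_t$ contains the commutator subgroup of that of the family. Then (FI) holds for all $N$ prime to $N_0$.

Hence, for almost all $t$, Corollary \ref{cor:ring} gives a ring with property (B) whose fraction field is the prime-to-$N_0$ torsion field of $A_t$. No supersingular place is required.
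\end{ex}

\subsection{Composita with small conductors}

\begin{ex}
Let $\ell_1<\ell_2<\cdots$ be odd primes such that
\[\sum_{\ell_i\le T}\frac{\log\ell_i}{\ell_i}\le\eta\log T+O(1),\]
where $\eta>0$ is a small absolute constant. Such a set may have positive density. We use the Legendre family with $N_i=\ell_i$, and we choose $t_i=a/(a+b)$ inductively, with $a,b\le H=\ell_i^B$ for a large absolute constant $B$.

A positive proportion of the pairs in $[1,H]^2$ are coprime and have $a+b\ge H/2$. The mean of $\log\pow(m)$ over an initial interval of integers is bounded. By averaging, one of these pairs satisfies
\[\varpi_i\ll1+\sum_{p\in\mathcal T_i,\ p\le2H}\frac{\log p}p.\]
The earlier parameters contribute $O(\ell_i\log H)$ primes to $\mathcal T_i$. So, for large $i$, the right-hand side is $\ll\log(B\ell_i)+\eta B\log\ell_i$, with an absolute implied constant. On the other hand, $\sigma(t_i)\ge B\log\ell_i-\log2$.

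If $\eta$ is small enough and $B$ is large enough, Corollary \ref{cor:compositum} applies. We obtain elliptic curves $E_i/\QQ$, of conductor $\ell_i^{O(1)}$, such that the compositum of the fields $\QQ(E_i[\ell_i])$ has property (SB). The discriminant criterion of Widmer \cite{Wid} would require conductors at least exponential in $\ell_i$.
\end{ex}

\end{document}
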